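# Reversed order of the two transitions in the anisotropic Villain version of the fully frustrated XY model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fully frustrated XY model with Villain interaction is studied analytically on a square lattice with uniform couplings and a large ratio $R=J_x/J_y$. Two distinct transitions are found, in the order opposite to that at $R=1$, although the ground state degeneracy is unchanged. Half vortices unbind at $T_{\rm KT}/J_y=\ln R-\ln\ln R+O(1)$, whereas chiral order appears only at $T_c/J_y=\ln R-3\ln\ln R+O(1)$.

We prove that the spin correlations decay exponentially in the intermediate region, that chiral long-range order exists below it, and that the response to a twist equals that of an unfrustrated model on lattices much larger than the spin correlation length. The extrapolation of the last result to infinite size uses Kosterlitz' renormalization group. An instanton calculation shows that the chiral transition is of Ashkin-Teller type, with $\beta\to1/4$ instead of the Ising value $1/8$.

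## 1 Introduction

The fully frustrated XY (FFXY) model has a continuous rotational symmetry and a $Z_2$ symmetry associated with the chirality. Three sequences of transitions have been proposed [1,2]:

1. The helicity modulus vanishes at a Kosterlitz-Thouless (KT) transition, and the chiral order at a higher temperature, $T_{\rm KT}<T_c$.
2. Both vanish at one transition.
3. The chiral order vanishes first, $T_c<T_{\rm KT}$.

For the Villain version with a single coupling $J$, the Monte Carlo study by Olsson [3] gave $T_{\rm KT}/J=0.8108(1)$ and $T_c/J=0.8225(5)$, with $\nu$ consistent with the Ising value. Hasenbusch, Pelissetto and Vicari [4] confirmed this picture for the cosine version and two related models at sizes up to about $10^3$. They found either two transitions in this order or one first-order transition.

The accepted explanation is due to Korshunov [5]. Kinks on a domain wall unbind and destroy the phase coupling across the wall, which was later verified numerically [6]. He concluded that $T_{\rm KT}<T_c$ whenever the chiral transition is continuous, for any interaction that preserves the ground state degeneracy.

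The third sequence has been seen after changing the symmetry or the ground state. Bergé et al. [7] altered one bond per plaquette, which breaks translation invariance. Minnhagen et al. [8] found a finite helicity modulus without chiral order for interactions so narrow that the checkerboard is no longer the ground state. They also reported a $Z_2\times Z_2$ critical point in that family.

The present paper keeps the Villain interaction, translation invariance and the checkerboard ground state, and takes $J_x\gg J_y$. The two transitions may then be located analytically. The main result is that the third sequence is realized, with a separation

$$T_{\rm KT}-T_c=J_y\,[\,2\ln\ln R+O(1)\,]. \tag{1}$$

Between the transitions, $e^{2i\theta}$ has quasi-long-range order and $e^{i\theta}$ has not. Neither the sequence nor the Ising exponents of Refs. [3,4] are therefore general properties of the model.

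Two ingredients are known from other settings. Douçot and Vidal [9] showed that a flux $\pi$ cancels single tunneling but not pair tunneling in a chain of rhombi, where the cancellation is an exact local symmetry. Paired phases with half vortices were introduced for unfrustrated models in Ref. [10] and have been established rigorously there [11].

The results do not all have the same status. Theorems 1–3 are proved. We do not prove that the helicity modulus of the infinite system is positive at fixed $R$, nor that the small chirality allowed by Theorem 2 is exactly zero. These two points rest on the standard renormalization group argument of Sec. 3.2. Section 4.4 is an asymptotic instanton calculation. Nothing new is claimed for $R=1$.

Section 2 defines the model and gives the basic estimates. Section 3 treats the finite size behavior and the KT transition, and Section 4 the correlation length and the chiral transition. Section 5 compares the results with earlier work.

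## 2 Background

### 2.1 Model

The sites are $(x,n)$ on an $L_x\times L_y$ lattice with $V=L_xL_y$, and $\phi_{x,n}=\theta_{x,n}-\theta_{x,n+1}$. With $W_K(\phi)=\sum_m e^{-K(\phi-2\pi m)^2/2}$, the Boltzmann weight is

$$\prod_{x,n}W_K(\theta_{x+1,n}-\theta_{x,n})\,W_\kappa(\phi_{x,n}+\pi x),\qquad K=J_x/T,\quad\kappa=J_y/T .$$

The energy of a plaquette is lowest when its four angles have a common sign, add up to $\pm\pi$, and are inversely proportional to the couplings. Only the two checkerboard states achieve this everywhere, so the degeneracy is $U(1)\times Z_2$ for every $R$.

We use the variables

$$t=e^{-T/2J_y},\qquad g=Kt^2=\frac{J_x}{T}e^{-T/J_y},\qquad\Lambda=\max(1,\sqrt g). \tag{2}$$

Throughout, $K$ is large and $t$ is below a small constant. The letters $c$ and $C$ denote positive constants, independent of $K$, $t$ and the lattice size. We keep the integers $m$ on the horizontal bonds as variables, so an isolated row is a random walk with Gaussian steps of variance $1/K$. To *turn* a spin means to add $\pi$ to it.

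### 2.2 Order parameters

The chiral order parameter is the staggered chirality of the vertical bonds,

$$M=\frac1V\sum_{x,n}(-1)^{x+n}\sin(\phi_{x,n}+\pi x)=\frac1V\sum_{x,n}(-1)^n\sin\phi_{x,n}.$$

The spin and pair correlation functions are $G_j=\langle e^{ij(\theta_{x,n}-\theta_{x',n'})}\rangle$ with $j=1,2$. The helicity modulus $\Upsilon$ measures the dependence of the partition function $Z(\Delta)$ on a twist $\Delta$ across the system.

### 2.3 Even and odd parts of the interaction

Jacobi's triple product gives

$$W_\kappa(\phi)\propto\prod_{k\ge1}\left(1+2t^{2k-1}\cos\phi+t^{4k-2}\right). \tag{3}$$

The $m$th harmonic of $\ln W_\kappa$ is thus $2(-1)^{m-1}t^m\cos m\phi/[m(1-t^{2m})]$. Let $a(\phi)$ collect the even harmonics, with a constant chosen so that $a(\pi/2)=0$, and let $b(\phi)$ collect the odd ones. Then

$$a=-2t^2\cos^2\phi+O(t^4),\qquad b=2t\cos\phi+O(t^3), \tag{4}$$

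with the same error bounds for the first four derivatives. Also $-3t^2\cos^2\phi\le a\le-t^2\cos^2\phi$.

Relative to independent rows the weight is $e^{A+B}$, where $A=\sum a(\phi_{x,n})$ and $B=\sum(-1)^xb(\phi_{x,n})$. The term $A$ favors $\phi=\pm\pi/2$ and is unchanged when a row is turned. Only $B$ can order the chiralities, and its alternating sign makes it far weaker than $A$. This is the origin of the two temperature scales.

Let $\ell$ be the even integer nearest to $K/\Lambda$. A *cell* consists of two adjacent rows between the columns $j\ell$ and $(j+1)\ell$, and $N=V/\ell$ is the number of cells. The contributions of cell $i$, with half weight on its end columns, are $A_i$ and $B_i$. We have $-C\Lambda\le A_i\le0$. The transition density on the circle for $\ell$ steps lies between $e^{-C\Lambda}$ and $e^{C\Lambda}$.

Note that $B_i=\frac12\sum_x(-1)^x[b(\phi_x)-b(\phi_{x+1})]$. More generally, let $S$ be a sum over one cell of terms $\pm[h(\phi_{x+1})-h(\phi_x)]$ with $|h'|,|h''|\le Ct$. For free walks each term has conditional mean $O(t/K)$ and is a $Ct$-Lipschitz function of a Gaussian step of variance $2/K$. Gaussian concentration, applied step by step, gives

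$$E\,e^{uS}\le\exp(C|u|t+Cu^2t^2) \tag{5}$$

for all real $u$ and all starting points.

### 2.4 Chessboard estimate

Consider a torus with $L_y$ even and $L_x\ge2K$ a multiple of $2\ell$. Let $E_0$ be the average over independent closed rows. For a function $f$ of one cell, let $\|f\|_p$ be its $L^p$ norm for free walks, maximized over the two starting spins. For $f_i\ge0$,

$$E_0\prod_if_i\le C^{L_y}\prod_i\|f_i\|_4 . \tag{6}$$

To see this, divide the cells into four classes, by the parity of $n$ and the half of the ring, and use Hölder's inequality. On half a ring, a closed row has bounded density relative to a free walk. The cells of one class may then be integrated one at a time.

Turning every second row reverses $B$. Hence

$$Z=E_0\,e^A\cosh B\ \ge\ E_0\,e^A\ \ge\ e^{-CN}. \tag{7}$$

For the last step, confine the even rows to within $\Lambda^{-1/2}$ of $0$ and the odd rows to within $\Lambda^{-1/2}$ of $\pi/2$. A walk covers this distance in about $\ell$ steps, so the probability is at least $e^{-CN}$. On this event $A\ge-Ct^2V/\Lambda\ge-CN$.

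The weight is invariant under reflection in any row or column, and the two sides of the mirror are conditionally independent. The measure is therefore reflection positive. The chessboard estimate [12] then states that, for a tiling by $N$ mirror-image rectangles and nonnegative mirror-image functions $f_i$,

$$\Big\langle\prod_{i\in I}f_i\Big\rangle\le\Big\langle\prod_{{\rm all}\ i}f_i\Big\rangle^{|I|/N}.$$

Combining this with Eqs. (5)–(7) and the Cauchy-Schwarz inequality, we obtain for any set $I$ of cells

$$\Big\langle\prod_{i\in I}f_i\Big\rangle\le\big(C\,\|f_ie^{A_i}\|_8\big)^{|I|}. \tag{8}$$

## 3 Finite size analysis

In this section we relate the model to an unfrustrated one and use that relation to locate the KT transition.

### 3.1 Equivalence with an unfrustrated model

Let the lattice be periodic in $y$ with $L_y$ even, and open in $x$ with $L_x$ a multiple of $\ell$. Let $Z_{\rm u}$ be the partition function of the unfrustrated Villain model on an $(L_x/2)\times L_y$ lattice with couplings $J_x/8$ and $J_y/2$.

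**Theorem 1.** *If $\Lambda\le c\ln K$ and $N\le K^{1/4}$, then for every twist $\Delta$ in the $y$ direction*

$$\frac{Z(\Delta)}{Z(0)}=\frac{Z_{\rm u}(2\Delta)}{Z_{\rm u}(0)}\,\big[1+O(K^{-1/5})\big].$$

*On even columns, $(-1)^{n-n'}G_2$ equals the spin correlation function of the unfrustrated model up to $O(K^{-1/5})$.*

*Proof.* Define a reference model by replacing $\phi_{x+1,n}$ with $\phi_{x,n}$ in the vertical weights of each odd column $x+1$. Equation (3) gives Landen's identity,

$$W_\kappa(\phi)\,W_\kappa(\phi+\pi)\propto W_{\kappa/2}(2\phi+\pi).$$

The odd columns can now be integrated out. On the even columns, $\psi_{x,n}=2\theta_{x,n}+n\pi$ has steps of variance $8/K$. The reference model is thus exactly the unfrustrated model for $\psi$, with twist $2\Delta$.

The ratio of the true weight to the reference weight is $e^X$, where

$$X=\sum_n\sum_{x\ \rm even}\big[(a-b)(\phi_{x+1,n})-(a-b)(\phi_{x,n})\big]=\sum_iX_i .$$

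The twist only shifts some of the arguments, so each $X_i$ obeys Eq. (5) for free walks.

In the reference model, fix all spins except those of the two rows in cell $i$ and in the next cell to the right, if there is one. The interactions of these spins total at most $C\Lambda$ in magnitude. By the bound on the transition density, the law of cell $i$ has density at most $e^{C\Lambda}$ relative to free walks. Convexity then gives

$$\langle e^{uX}\rangle_{\rm ref}\le\max_i\langle e^{uNX_i}\rangle_{\rm ref}\le\exp(C\Lambda+C|u|Nt+Cu^2N^2t^2).$$

Take $u=\pm1/(Nt)$ and use $|e^X-1|\le Nt\,e^{|X|/Nt}$, which holds because $Nt\le1$. This gives $\langle|e^X-1|\rangle_{\rm ref}\le Nt\,e^{C\Lambda}$. Since $t\le\Lambda/\sqrt K$, the right side is below $K^{-1/5}$ for small $c$. Both statements follow. ∎

### 3.2 Kosterlitz-Thouless transition

For $K\to\infty$ at fixed $g$, with $\tau=x/K$, the transfer matrix of the unfrustrated model is generated by

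$$H=\sum_n\Big[-2\,\partial^2/\partial\psi_n^2-g\cos(\psi_n-\psi_{n+1})\Big].$$

This is the quantum rotor chain, which has a KT transition [13] at some $g=g_{\rm KT}$ and a finite stiffness for all larger $g$. The value $8/g_{\rm KT}\approx2.16$ computed in Ref. [14] gives $g_{\rm KT}\approx3.7$.

Theorem 1 transfers this behavior to the frustrated model on lattices with up to $K^{1/8}$ cells per side. At fixed $g$, that size diverges with $K$, while the spin correlation length of Theorem 2 below stays bounded in the same units.

To continue to infinite size we use Kosterlitz' renormalization group [15], as Ref. [3] does for its numerical data. This step is not a proof. Beyond the spin correlation length, $X$ acts on $\psi$ as a weak short-range perturbation which is invariant under $\psi\to\psi+{\rm const}$ and $\psi\to-\psi$. On the Gaussian fixed line such a perturbation can only shift the stiffness and the vortex fugacity, since the other allowed terms contain higher gradients and are irrelevant. It thus shifts $g_{\rm KT}$ by an amount that vanishes as $K\to\infty$. It also leaves the reflection symmetry unbroken, so that $M=0$.

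A vortex in $\psi$ is a half vortex in $\theta$. The jump is therefore four times the usual one [15],

$$\sqrt{\Upsilon_x\Upsilon_y}=8T_{\rm KT}/\pi .$$

## 4 Correlation length and chiral order

We now turn to results that hold for arbitrarily large tori. They locate the onset of chiral order at $\Lambda$ of order $\ln K$.

### 4.1 The region above $T_c$

Distances are measured in cells, $d=|x-x'|/\ell+|n-n'|$.

**Theorem 2.** *If $\Lambda\le c\ln K$, then on the tori of Sec. 2.4*

$$|G_1|\le e^{C\Lambda}e^{-d/\xi},\qquad\xi\le e^{C\Lambda},$$

*and $\limsup_{V\to\infty}\langle M^2\rangle\le K^{-1/4}$.*

*Proof.* We use a cluster representation of the Edwards-Sokal kind [16] for the operation of turning spins.

*Gates and blocks.* Call the part of row $n$ between the columns $j\ell$ and $(j+1)\ell$ a *gate* if $j+n$ is even and a *block* otherwise. The end spins belong to the blocks. Every cell lies between one gate and one block, so the gate interiors can be integrated independently. A gate with cells $i,i'$ above and below gets the weight

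$$w=k\;E_{\rm br}\exp(A_i+A_{i'}+B_i+B_{i'}),$$

where $k$ is the transition density between its ends and $E_{\rm br}$ is the average over bridges. This weight depends on the four surrounding blocks and is unchanged if all four are turned.

Let $w_0$ be the same weight without the $B$ terms. It is unchanged when the upper or the lower block is turned, and $q\le w_0\le1/q$ with $q=e^{-C\Lambda}$.

Define $r_i$ as the sum of four averages of $e^{2|B_i|}-1$. In each, one of the two rows of the cell is held fixed and the other is replaced by a bridge, either with the same ends or with one end turned. Then $r_i$ is symmetric under the reflections of the cell and is unchanged when blocks are turned. For all 16 ways of turning the four blocks,

$$|w-w_0|\le(r_i+r_{i'})/q .$$

Jensen's inequality and Eq. (5) give $\|r_i\|_8\le Ct/q$, because turning one end changes $k$ by at most a factor $q^{-2}$. Put $F=4(r_i+r_{i'})/q^2$. Different gates have different cells, so Eq. (8) gives, for any set $I$ of gates,

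$$\Big\langle\prod_IF\Big\rangle\le z^{|I|},\qquad z=Ct/q^3 . \tag{9}$$

*Clusters.* Let $w_1$ be the minimum of $w$ over all turns of the four blocks, and $w_2$ its minimum over turns of the upper and lower blocks. Given the blocks, label the gates independently:

- *cut*, with probability $w_1/w$, joining no blocks;
- *straight*, with probability $(w_2-w_1)/w$, joining the left and right blocks;
- *full*, with probability $(w-w_2)/w$, joining all four blocks.

The joint weight of blocks and labels is unchanged when any cluster of joined blocks is turned.

If $F\le1$, then $|w-w_0|\le q/4$. The gate is then cut with probability at least $q^2/2$ and full with probability at most $F$. For all values of $F$ we therefore have

$$P({\rm full})\le F,\qquad P({\rm straight})\le1-q^2/2+F .$$

By Eq. (9), a given set of $m_1$ straight and $m_2$ full gates occurs with probability at most $(1-q^2/2+z)^{m_1}z^{m_2}$. For small $c$ we have $z\le q^4/400$.

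A shortest chain within a cluster consists of horizontal runs of straight gates, separated by full gates. Give each gate an extra factor $e^{q^2/8}$. The sum over the length and direction of one run is then at most $10/q^2$. A full gate and its exit can be chosen in 12 ways, and $12z\,e^{q^2/8}\cdot10/q^2<1/2$. Summing the geometric series gives two bounds for a given block:

- A chain of $m$ gates starts from it with probability at most $20q^{-2}e^{-mq^2/8}$.
- Its cluster contains a full gate with probability at most $40z/q^2$.

*Correlations.* The grid may be placed so that $x$ is an end column, which puts $\theta_{x,n}$ in a block. Turning the cluster of that block reverses $e^{i\theta_{x,n}}$. It does not affect the conditional average at $(x',n')$ unless the cluster contains a chain of at least $d/2-2$ gates. This proves the bound on $G_1$.

If the cluster has no full gate, it lies in row $n$, and turning it also reverses $\sin\phi_{x,n}$. At large distance the correlation of $\sin\phi$ is thus at most $40z/q^2$ plus an exponentially small term. Finally, $40z/q^2\le K^{-1/4}$ for small $c$. ∎

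### 4.2 The region below $T_c$

**Theorem 3.** *If $\Lambda\ge C\ln K$, then $\langle M^2\rangle\ge1/2$ on a sequence of tori whose sides both tend to infinity.*

*Proof.* Fix a small $\epsilon>0$. Call a cell *good with sign* $\sigma=\pm1$ if $\phi$ is within $\epsilon$ of $\sigma\pi/2$ on its even columns, and neither row changes by more than $\epsilon$ between consecutive even columns. Otherwise call it *bad*.

*Bad cells.* Except with probability $Ce^{-c\Lambda}$, two free walks stay within $\epsilon/8$ of their starting points throughout a cell. If they do and the cell is bad, then $\phi$ stays at least $\epsilon/2$ from $\pm\pi/2$, and $A_i\le-c\Lambda$. By Eq. (8), any $m$ given cells are all bad with probability at most $(Ce^{-c\Lambda})^m$.

*Stacking of the signs.* Let $L_y$ be a multiple of four. Let $Z[\sigma]$ be the partition function restricted to all cells being good, with signs $\sigma_n$. We compare the ground state pattern $+-+-\cdots$ with $++--\cdots$.

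Given the even columns and the steps between them, a spin in an odd column equals the midpoint of its two horizontal neighbors plus an independent Gaussian $u_n$ of variance $1/2K$. Let $\bar\phi_n$ be the value of $\phi$ at the midpoints, and put

$$Q(u)=\sum_n(a-b)(\bar\phi_n+u_n-u_{n+1}).$$

The Appendix shows that

$$\ln E_ue^Q=E_uQ+\frac{t^2}{K}\Big[\sum_n(\sin\bar\phi_n-\sin\bar\phi_{n-1})^2+O\big((t+K^{-1/2})L_y\big)\Big]. \tag{10}$$

In good cells $\sin\bar\phi_n=\sigma_n+O(\epsilon^2)$. Summing over the odd columns gives

$$Z[\sigma]=\exp\Big\{\big[\mu_\sigma+O(\epsilon^2+t+K^{-1/2})\big]\frac{t^2V}{K}\Big\}\;E_0\big[\Phi_\sigma e^Y\big], \tag{11}$$

with $\mu_\sigma=2$ for the first pattern and $\mu_\sigma=1$ for the second. Here $\Phi_\sigma\le1$ is the indicator of the restriction times $e^A$, with $a$ replaced by $E_ua$ on the odd columns. The remainder is

$$Y=\sum_n\sum_{x\ \rm odd}\Big[\tfrac12b(\phi_{x-1,n})+\tfrac12b(\phi_{x+1,n})-E_ub(\phi_{x,n})\Big].$$

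The two patterns are related by turning rows, so $Z_0=E_0\Phi_\sigma$ is the same for both. The confinement argument of Eq. (7) gives $Z_0\ge e^{-CN}$.

It remains to show that $Y$ is negligible. Each term of $Y$ is bounded by $Ct(\delta^2+1/K)$, where $\delta$ is the change in $\phi$ over two steps. Let $\Pi$ be the one-step transition operator, which multiplies $e^{im\phi}$ by $e^{-m^2/K}$. For free walks the conditional mean of the term is $\frac12(1-\Pi)^2b=O(t/K^2)$. Equation (6) therefore gives, for $pt\le cK$,

$$\ln E_0e^{\pm pY}\le CN+CV(pt+p^2t^2)/K^2 .$$

Since $0\le\Phi_\sigma\le1$, Hölder's inequality gives

$$E_0[\Phi_\sigma e^{\pm Y}]\le Z_0\,\big(Z_0^{-1}E_0e^{\pm pY}\big)^{1/p}.$$

A matching lower bound follows from $Z_0^2\le E_0[\Phi_\sigma e^Y]\,E_0[\Phi_\sigma e^{-Y}]$. We choose $p=K/\sqrt\Lambda$ and use $N\le C\Lambda V/K$ and $t^2=\Lambda^2/K$. The result is

$$\Big|\ln\frac{E_0[\Phi_\sigma e^Y]}{Z_0}\Big|\le C\Big(\frac Np+\frac{Vt}{K^2}+\frac{Vpt^2}{K^2}\Big)\le\frac{C}{\sqrt\Lambda}\,\frac{t^2V}{K}.$$

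With Eq. (11) this shows that

$$Z[++--]\le e^{-t^2V/2K}\,Z[+-+-]. \tag{12}$$

*Peierls argument.* Join cells horizontally into *long cells*, whose length $\ell'$ is a multiple of $\ell$ close to $DK/t^2$, with $D$ a large constant. Take $L_x$ to be a multiple of $2\ell'$.

A long cell contains at most $CDK$ cells. Hence $m$ given long cells all contain a bad cell with probability at most $(CDKe^{-c\Lambda})^m$. The bracket is small when $\Lambda\ge C\ln K$.

Horizontally adjacent good cells share a column and so have the same sign. Call two vertically adjacent good long cells a *wrong pair* if their signs are equal. Reflection in a row reverses the sign, so repeated reflection of a wrong pair produces the pattern $++--$. Apply the chessboard estimate to rectangles of size $\ell'\times2$. By Eq. (12), $m$ given pairs from one such tiling are all wrong with probability at most $(2e^{-t^2\ell'/K})^m$. The bracket is about $2e^{-D}$.

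Two good long cells with opposite values of $(-1)^n\sigma$ are separated by a contour of bad long cells and wrong pairs. A fixed fraction of the contour consists either of bad long cells or of wrong pairs from one of the two tilings. The usual sum over contours then shows that any two long cells are good and agree with probability at least $0.99$.

This controls $\sin\phi$ on the even columns. By Eq. (8), the mean absolute step is $O(K^{-1/2})$, which controls the odd columns as well. Hence $\langle M^2\rangle\ge1/2$. ∎

### 4.3 Two transitions

For $R\to\infty$, and $g$ between a constant and a power of $\ln R$, Eq. (2) gives $\ln K\simeq\ln R$ and

$$T/J_y=\ln R-\ln\ln R-\ln g+o(1). \tag{13}$$

Theorems 2 and 3 place the change from $\langle M^2\rangle\le K^{-1/4}$ to $\langle M^2\rangle\ge1/2$ between $g=c\ln^2R$ and $g=C\ln^2R$. The KT transition lies at the fixed value $g_{\rm KT}$. Thus

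$$T_{\rm KT}/J_y=\ln R-\ln\ln R-\ln g_{\rm KT}+o(1),$$

$$T_c/J_y=\ln R-3\ln\ln R+O(1),$$

which gives Eq. (1). The conclusion does not depend on the numerical value of $g_{\rm KT}$.

Olsson's strongest evidence for $T_{\rm KT}<T_c$ was that the staggered magnetization remains large at the size-dependent KT temperature [3]. Here the same test has the opposite outcome. At every fixed $g$, however far inside the stiff phase of the rotor chain, Theorem 2 forces the chiral order to vanish as $R\to\infty$.

### 4.4 Critical behavior at $T_c$

We now determine the nature of the chiral transition by an expansion for large $\Lambda$. The second term of Eq. (10) gives the effective Hamiltonian

$$H=\sum_n\Big[-\frac12\frac{\partial^2}{\partial\theta_n^2}+2g\cos^2\phi_n-\frac{t^2}{2}(\sin\phi_n-\sin\phi_{n-1})^2\Big]. \tag{14}$$

The neglected term $Y$ has zero mean to leading order. Its variance per site is of order $t^2/K^2$, a factor $1/K$ below the last term kept.

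The second term of Eq. (14) locks neighboring rows at right angles. Up to a slowly varying common phase, $\theta_n$ is then $0$ on even rows and $\pi/2$ on odd rows, plus $\pi(1-s_n)/2$ with $s_n=\pm1$. The chirality becomes $(-1)^n\sin\phi_n=-s_ns_{n+1}$, and the last term becomes $-t^2\sum_ns_{n-1}s_{n+1}$ plus a constant.

The variable $s_n$ changes when row $n$ slips by $\pi$. Such a slip is a neutral pair of half vortices and has finite action. After rescaling $\tau$ by $\Lambda$, the action is $S_0\Lambda$, where

$$S_0=\min\int d\tau\sum_n\Big[\tfrac12\dot\vartheta_n^2+2\sin^2(\vartheta_n-\vartheta_{n+1})\Big]$$

and $\vartheta_0$ goes from $0$ to $\pi$ while the other rows return to $0$. Three bounds are useful.

- Holding the other rows fixed gives the value $4\sqrt2$. This trial path is not stationary, so $S_0<4\sqrt2$.
- The kinetic energy of the three central rows is at least $(\dot\varphi^2+\dot\varphi'^2)/6$, where $\varphi,\varphi'$ are their two angle differences. Each difference then costs at least $(2/\sqrt3)\int|\dot\varphi\sin\varphi|\,d\tau=4/\sqrt3$, so $S_0\ge8/\sqrt3$.
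- If several rows slip together, two differences with no row in common change by $\pi$. Each has kinetic energy at least $\dot\varphi^2/4$ and costs at least $2\sqrt2$. The total is at least $4\sqrt2>S_0$.

Multiple slips are therefore exponentially rarer than single ones, and the dilute instanton gas gives

$$H=-\Gamma\sum_ns_n^x-t^2\sum_ns^z_{n-1}s^z_{n+1},\qquad\ln\Gamma=-S_0\Lambda+O(\ln\Lambda). \tag{15}$$

This describes two independent Ising chains in a transverse field, one on the even rows and one on the odd rows. Both are critical at $\Gamma=t^2$ [17], that is, at $S_0\Lambda\simeq\ln K$. This agrees with Theorems 2 and 3 and fixes the constant in $T_c$:

$$T_c/J_y=\ln R-3\ln\ln R+2\ln S_0+o(1),\qquad4.6<S_0<5.7 .$$

The chirality is the product of the order parameters of the two chains. Its exponents are accordingly

$$\nu=1,\qquad\beta=\tfrac14,\qquad\eta=\tfrac12,$$

compared with $\beta=1/8$ and $\eta=1/4$ for a single Ising transition. Since $e^{i\theta_n}$ is proportional to $s_n$, the decay of $G_1$ changes from exponential to algebraic at the same temperature. The helicity modulus is finite on both sides.

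Two corrections should be considered. The Ising energy densities couple to the squared gradient of the common phase. This operator has dimension three and is irrelevant. Multiple slips couple the two energy densities to each other, which is the marginal perturbation of the Ashkin-Teller model [18]. By the third bound above, its relative strength vanishes as a power of $K$. The transition thus lies on the Ashkin-Teller line and approaches the decoupled point as $R\to\infty$.

## 5 Discussion

The results do not conflict with the simulations at $R=1$. The paired phase requires $\Upsilon\ge8T/\pi$, and $\Upsilon\le J$ in the isotropic Villain model. That phase could therefore exist there only for $T\le\pi J/8\approx0.39J$, well inside the chirally ordered region found in Ref. [3]. The two transition lines must exchange order, by crossing or through a common segment, as $R$ grows. We have not located this point, and our formulas apply only at very large $R$.

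The same inequality shows why Korshunov's argument does not apply. His kinks unbind when $\Upsilon$ falls to $4T/\pi$, and he notes that his exclusion of a single transition assumes that they have done so [5]. Here the stiffness at $T_c$ is of order $T\ln R$, so the kinks remain bound. Their unbinding is thus a condition on the couplings and is not guaranteed by the ground state degeneracy.

The Villain and cosine versions are usually treated as interchangeable. Under strong anisotropy they are not. For the cosine interaction $a(\phi)=0$, so the second term of Eq. (14) is absent, and the separation of scales used here is lost.

In summary, the fully frustrated Villain model with $J_x\gg J_y$ has a region where the spin correlations provably decay exponentially and the chirality is negligible. In that region the twist response provably equals that of an unfrustrated model for $2\theta$, up to sizes far beyond the spin correlation length. Below it, chiral long-range order is proved. With the standard renormalization group and instanton arguments, this gives two distinct transitions with $T_c<T_{\rm KT}$, a jump $8T/\pi$, and a chiral transition of Ashkin-Teller type.

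## Appendix: Integration over one column

We derive Eq. (10). For $0\le s\le1$, let $\langle\cdot\rangle_s$ be the average with weight $e^{-U}$, where $U=K|u|^2-sQ(u)$. Taylor's formula gives

$$\ln E_ue^Q=E_uQ+\int_0^1(1-s)\,{\rm Var}_sQ\;ds .$$

By Eq. (4), the Hessian of $Q$ has norm at most $Ct$, and $|\nabla Q|^2\le Ct^2L_y$. The eigenvalues of the Hessian of $U$ therefore lie within $Ct$ of $2K$.

The Brascamp-Lieb inequality [19] states that if the Hessian of $U$ is at least $\alpha>0$, then ${\rm Var}\,Q\le\langle|\nabla Q|^2\rangle/\alpha$. For a lower bound, integration by parts with a constant vector $v$ gives

$${\rm Cov}_s(Q,v\cdot\nabla U)=v\cdot\langle\nabla Q\rangle_s,\qquad{\rm Var}_s(v\cdot\nabla U)=\langle v\cdot U''v\rangle_s .$$

Taking $v=\langle\nabla Q\rangle_s$ and using the Cauchy-Schwarz inequality, we obtain

$$\frac{|\langle\nabla Q\rangle_s|^2}{2K+Ct}\le{\rm Var}_sQ\le\frac{\langle|\nabla Q|^2\rangle_s}{2K-Ct}.$$

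The identity $\langle u\cdot\nabla U\rangle_s=L_y$ implies $\langle|u|^2\rangle_s\le CL_y/K$. Since $|\nabla Q(u)-\nabla Q(0)|\le Ct|u|$, both bounds equal

$$\frac1{2K}\Big[|\nabla Q(0)|^2+O(t^2L_yK^{-1/2})\Big].$$

Finally, Eq. (4) gives $\partial Q/\partial u_n=2t(\sin\bar\phi_n-\sin\bar\phi_{n-1})+O(t^2)$ at $u=0$. Equation (10) follows.

## References

1. S. Teitel and C. Jayaprakash, Phys. Rev. B **27**, 598 (1983).
2. T. Garel and S. Doniach, J. Phys. C **13**, L887 (1980).
3. P. Olsson, Phys. Rev. B **55**, 3585 (1997).
4. M. Hasenbusch, A. Pelissetto and E. Vicari, J. Stat. Mech. P12002 (2005).
5. S. E. Korshunov, Phys. Rev. Lett. **88**, 167007 (2002).
6. P. Olsson and S. Teitel, Phys. Rev. B **71**, 104423 (2005).
7. B. Bergé, H. T. Diep, A. Ghazali and P. Lallemand, Phys. Rev. B **34**, 3177 (1986).
8. P. Minnhagen, B. J. Kim, S. Bernhardsson and G. Cristofano, arXiv:0801.3070; Phys. Rev. B **78**, 184432 (2008).
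9. B. Douçot and J. Vidal, Phys. Rev. Lett. **88**, 227005 (2002).
10. S. E. Korshunov, JETP Lett. **41**, 263 (1985); D. H. Lee and G. Grinstein, Phys. Rev. Lett. **55**, 541 (1985).
11. F. Plaga, arXiv:2608.04972.
12. J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978).
13. R. M. Bradley and S. Doniach, Phys. Rev. B **30**, 1138 (1984).
14. I. Danshita and A. Polkovnikov, Phys. Rev. A **84**, 063637 (2011).
15. J. M. Kosterlitz, J. Phys. C **7**, 1046 (1974); D. R. Nelson and J. M. Kosterlitz, Phys. Rev. Lett. **39**, 1201 (1977).
16. R. G. Edwards and A. D. Sokal, Phys. Rev. D **38**, 2009 (1988).
17. P. Pfeuty, Ann. Phys. (N.Y.) **57**, 79 (1970).
18. M. Kohmoto, M. den Nijs and L. P. Kadanoff, Phys. Rev. B **24**, 5229 (1981).
19. H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).
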